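\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{The Muzykantskii--Khmelnitskii law\\ for a thick disordered wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time that a quantum particle needs to escape from an open disordered wire, modelled by the $N$-channel Dirac operator with white noise backscattering and broken time-reversal symmetry. We show that, as $N\to\infty$, this time is distributed as an additive functional of an explicit two-dimensional diffusion carrying a jumping label. Then we determine the averaged survival probability $\cS(t)$. If $g$ is the dimensionless conductance and $I$ is the instanton action of Muzykantskii and Khmelnitskii, then
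$$\sqrt{-\log \cS(t)}=\sqrt{gI(t)}+O(1),$$
uniformly in $t$ and in $g$ bounded away from $0$. This proves, for this model, the crossover from exponential to log-normal decay that they predicted in 1995. At every fixed $g$ it gives $-\log\cS(t)=g\log^2(t\log t)+O(\log t)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the long-time decay of a wave packet under the random Hamiltonian
$$H_N:=2N\begin{pmatrix}-i\partial_x& i\dot W\\ -i\dot W^*& i\partial_x\end{pmatrix},$$
which acts on pairs $\psi=(\psi_+,\psi_-)$ of $\C^N$-valued functions. The noise lives on the segment $[0,1]$, called the wire, and the two remaining half-lines are perfect leads. The entries of the $N\times N$ matrix $W$ are independent complex Brownian motions with $\E|W_{jk}(x)|^2=x/g$. We only use $H_N$ through the equation $H_N\psi=z\psi$, read as the Stratonovich system
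\begin{equation}\label{Eq:Dirac}
d\psi_+=\frac{iz}{2N}\psi_+dx+dW\circ\psi_-\,,\qquad d\psi_-=-\frac{iz}{2N}\psi_-dx+dW^*\circ\psi_+\,.
\end{equation}
This is the isotropic wire of Dorokhov and Mello--Pereyra--Kumar (DMPK) \cite{Do,MPK}, in the unitary symmetry class. The parameter $g>0$ is the dimensionless conductance, and the mean free path is $g/N$. The velocity $2N$ makes the mean level spacing equal to $\Delta=2\pi$, so that time is measured in units of the Heisenberg time $2\pi/\Delta$. The limit $N\to\infty$ at fixed $g$ is the \emph{thick-wire limit}.

A classical particle would diffuse with diffusion constant $g$, and would stay in the wire until time $t$ with probability about $e^{-\pi^2gt}$. Altshuler, Kravtsov and Lerner \cite{AKL} argued that quantum relaxation is eventually much slower, because of rare samples that contain an almost localized state. Muzykantskii and Khmelnitskii \cite{MK} computed the decay by a saddle point approximation in the supersymmetric $\sigma$-model. In our units their answer is $e^{-gI(t)}$, where
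\begin{equation}\label{Eq:I}
I(t):=\inf\Big\{\int_0^1h'(u)^2du\;:\;h\in H^1_0(0,1),\ \int_0^1\sinh^2h(u)\,du=t\Big\}.
\end{equation}
(Their instanton is $\theta=2h$. See \cite[Section 4]{Mi} for a review, and \cite{Mi95} for the dependence on the symmetry class.) Two regimes appear:
\begin{enumerate}
\item Diffusive: $I(t)\sim\pi^2t$ as $t\to0$,
\item Log-normal: $I(t)\sim\log^2t$ as $t\to\infty$.
\end{enumerate}

To our knowledge this prediction has not been proved for any multichannel model. The rigorous works \cite{BD,BBD} on the DMPK wire deal with a fixed energy: they derive the model from weakly disordered Hamiltonians and establish Ohm's law. In the physics literature, the time-dependent reflection from a semi-infinite wire was computed by Titov and Beenakker \cite{TB}. For a single channel, log-normal relaxation goes back to Altshuler and Prigodin \cite{AP}, and the very narrow resonances of a finite sample were recently analysed by Fyodorov \cite{Fy}.

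\subsection*{The survival probability}

Place a source at $y\in(0,1)$. Given $s=(s_+,s_-)\in\C^{2N}$ and $\Im z\ge0$, let $\psi$ solve \eqref{Eq:Dirac} on both sides of $y$, with
\begin{equation}\label{Eq:Source}
\psi_+(0)=0,\qquad\psi_-(1)=0,\qquad\psi(y+)-\psi(y-)=(s_+,-s_-).
\end{equation}
Thus the source emits $s_+$ to the right and $s_-$ to the left, and nothing comes in from the leads. Write $\psi_+(1)=\Xi(z)s$ for the wave that leaves through the right end. By Lemma \ref{Lem:Measure}, there is a finite positive measure $\mu_{N,y}$ on $[0,\infty)$ such that
\begin{equation}\label{Eq:mu}
\frac1{2N}\E\tr\big(\Xi(z)\Xi(z')^*\big)=\int e^{i(z-\bar z')t}\mu_{N,y}(dt),\qquad\Im z,\Im z'\ge0.
\end{equation}
Suppose that the source emits a pulse $f(t)=\int\hat f(E)e^{-iEt}dE$ in one of the $2N$ modes, chosen uniformly. Then \eqref{Eq:mu} says that the mean flux through the right end at time $t$ is $(|f|^2*\mu_{N,y})(t)$. By symmetry, the corresponding measure for the left end is $\mu_{N,1-y}$, and the two masses add up to $1$. So $\mu_{N,y}+\mu_{N,1-y}$ is the averaged law of the escape time.

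\begin{theorem}\label{Th:Main}
For all $g>0$ and $y\in(0,1)$, the measure $\mu_{N,y}$ converges weakly as $N\to\infty$ to a measure $\mu_y$. Define the survival probability
$$\cS_y(t):=\mu_y((t,\infty))+\mu_{1-y}((t,\infty)).$$
For any $g_0>0$ and $\delta\in(0,1/4]$ there is a constant $C$ such that
\begin{equation}\label{Eq:Main}
\Big|\sqrt{-\log\cS_y(t)}-\sqrt{gI(t)}\Big|\le C\qquad\text{for all } g\ge g_0,\ y\in[\delta,1-\delta],\ t\ge0.
\end{equation}
In particular,
\begin{align}
-\log\cS_y(t)&=gI(t)+o(g)&&\text{as $g\to\infty$ with $t>0$ fixed,}\label{Eq:LDP}\\
-\log\cS_y(t)&=g\log^2(t\log t)+O(\log t)&&\text{as $t\to\infty$ with $g>0$ fixed.}\label{Eq:LN}
\end{align}
\end{theorem}

\noindent Weak convergence always refers to bounded continuous test functions.

The saddle point method assumes that $g$ is large. By \eqref{Eq:Main}, its outcome is correct as soon as $gI(t)$ is large, so the same log-normal tail holds for a wire of any fixed length, metallic or not. Formula \eqref{Eq:LN} also identifies the correction of order $\log t\log\log t$. Its sign is opposite to that given by the expression $g\log^2(t\Delta/\log(t\Delta))$ quoted in \cite[Eq.~(5.6)]{Mi97}; the two agree at leading order.

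\subsection*{The dual diffusion}

Theorem \ref{Th:Main} rests on an exact description of $\mu_y$. For $(a,b)\in D:=(0,\infty)\times(0,1)$, set
\begin{equation}\label{Eq:c}
X:=a+b,\qquad c:=\frac{b-a+2ab}{X}=1-\frac{2a(1-b)}X=\frac{2b(1+a)}X-1.
\end{equation}
Let $B_1,B_2$ be independent standard Brownian motions and consider, for $u\in[0,1]$,
\begin{equation}\label{Eq:Dual}
\begin{split}
da&=\sqrt{2a(1+a)/g}\;dB_1+g^{-1}\big(c+(1+2a)\un_{\sigma=1}\big)du,\\
db&=\sqrt{2b(1-b)/g}\;dB_2+g^{-1}\big(-c+(1-2b)\un_{\sigma=2}\big)du.
\end{split}
\end{equation}
The label $\sigma$ starts from $1$. On $[0,1-y)$ it jumps
$$\text{from $1$ to $2$ at rate }\frac{2b(1-b)}{gX^2},\qquad\text{from $2$ to $1$ at rate }\frac{2a(1+a)}{gX^2}.$$
On $[1-y,1]$ we put $\sigma=0$. The process can leave $D$ only through the origin and only when $\sigma=0$ (Lemma \ref{Lem:Dual}), and it is then absorbed. We write $\bP_{a,b}$ for its law when it starts from $(a,b)$, and we set $A_u:=\int_0^uX_v\,dv$.

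\begin{theorem}\label{Th:Dual}
For all $g>0$ and $y\in(0,1)$, the following two weak limits exist and coincide:
$$\mu_y(dt)=\lim_{N\to\infty}\mu_{N,y}(dt)=\lim_{(a,b)\to(0,0)}\bP_{a,b}\big(A_1\in dt,\ X_1=0\big).$$
\end{theorem}

This is a quantum counterpart of the first Ray--Knight theorem \cite[Ch.~XI]{RY}. Near the origin, $2gX$ behaves like a squared Bessel process, of dimension $2$ before time $1-y$ and of dimension $0$ afterwards. These are the processes that describe the local times of a Brownian particle started at $y$ and stopped at $1$. The condition $X_1=0$ then says that the particle has not reached the left end, and $A_1$ is its exit time.

The link between the DMPK equation and the generator of \eqref{Eq:Dual} with $\sigma=0$, which is the radial Laplacian of the $\sigma$-model, is due to Brouwer and Frahm \cite{BF}. It uses a ratio of determinants introduced by Rejaei \cite{Re}. We extend this identity to complex energies and to the wave emitted by a source; the latter is what produces the label. Reading the time dependence from an imaginary energy is a classical device, see e.g.\ \cite{TB}.

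\subsection*{Relaxation of the current}

One may also feed the wire from the leads. Send a steady incoherent unit flux into every incoming mode, and switch it off at time $0$. Let $J_N(t)$ be the mean current that leaves through the right end at time $t>0$; it is defined in \eqref{Eq:JN}.

\begin{theorem}\label{Th:Current}
There is a non-increasing function $J$ on $(0,\infty)$ such that $J_N(t)\to J(t)$ at all continuity points of $J$. Both \eqref{Eq:LDP} and \eqref{Eq:LN} hold with $J$ in place of $\cS_y$.
\end{theorem}

\begin{remark}
The limit $N\to\infty$ is always taken first, which is the regime described by the $\sigma$-model. We measure relaxation by $\cS_y$ and $J$, whereas \cite{MK} use the kernel of the linear response to a voltage; the predicted exponent is the same \cite[Section 4]{Mi}. We do not treat the orthogonal and symplectic classes, nor the predictions of \cite{MK} in higher dimensions.
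\end{remark}

The article is organized as follows. Section \ref{Sec:Escape} constructs $\mu_{N,y}$ and $J_N$ and derives the matrix SDEs behind them. Section \ref{Sec:Dual} establishes the duality and proves Theorem \ref{Th:Dual}. Section \ref{Sec:Tail} estimates the tail of $A_1$ and proves Theorems \ref{Th:Main} and \ref{Th:Current}.

\section{The escape time distribution}\label{Sec:Escape}

The aim of this section is to express the Laplace transform of $\mu_{N,y}$ through a pair of Hermitian matrices that evolve along the wire.

\subsection{Reflection and transmission}

Factoring out the fundamental matrix at $z=0$ turns \eqref{Eq:Dirac} into a linear ODE with continuous coefficients, as in \cite[Section 2.1]{DL}. Hence the solutions are defined simultaneously for all $z$, and are entire in $z$. Fix $z$ with $\kappa:=2\Im z\ge0$. The current $|\psi_+|^2-|\psi_-|^2$ has derivative $-\frac{\kappa}{2N}|\psi|^2$. It is therefore negative everywhere for a non-zero solution with $\psi_+(0)=0$. This has two consequences. First, \eqref{Eq:Source} is uniquely solvable. Second, the solutions with $\psi_+(0)=0$ are described by $\psi_+=r\psi_-$, for a matrix $r=r(x)$ with $\|r\|<1$ and $r(0)=0$.

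From \eqref{Eq:Dirac}, a general solution satisfies $\psi_+-r\psi_-=\Phi\,\psi_+(0)$, where $\Phi(0)=1$ and, in It\^o form,
\begin{equation}\label{Eq:rPhi}
dr=\Big(\frac{iz}N-\frac Ng\Big)r\,dx+dW-r\,dW^*r,\qquad
d\Phi=\Big(\frac{iz}{2N}-\frac N{2g}\Big)\Phi\,dx-r\,dW^*\Phi.
\end{equation}
In \eqref{Eq:Source}, the vector $\psi_+-r\psi_-$ jumps at $y$ from $0$ to $s_++r(y)s_-$. Hence
$$\Xi(z)=\Phi(1)\Phi(y)^{-1}\begin{pmatrix}1&r(y)\end{pmatrix}.$$
Set $R:=rr^*$ and $T:=1-R$, so that $0\le T\le1$. For $x\ge y$, set
$$K(x):=\Phi(x)\Phi(y)^{-1}\big(1+R(y)\big)\big(\Phi(x)\Phi(y)^{-1}\big)^*.$$
Then $K\ge0$, $K(y)=2-T(y)$ and $K(1)=\Xi\Xi^*$. The equation for $\Phi$ is linear with bounded coefficients, so $K$ has moments of all orders, locally uniformly in $z$. With $d\xi:=dW\,r^*$, It\^o's formula gives
\begin{equation}\label{Eq:TK}
\begin{split}
dT&=-T\,d\xi-d\xi^*T+g^{-1}\big((\tr T)R-NT\big)dx+\frac\kappa NR\,dx,\\
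dK&=-K\,d\xi-d\xi^*K+g^{-1}\big((\tr K)R-NK\big)dx-\frac\kappa{2N}K\,dx.
\end{split}
\end{equation}
For matrices $P,Q$, the multiplication rules are $d\xi\,P\,d\xi=0$ and
\begin{equation}\label{Eq:Rules}
\begin{gathered}
d\xi\,P\,d\xi^*=g^{-1}\tr(PR)\,dx,\qquad d\xi^*P\,d\xi=g^{-1}(\tr P)R\,dx,\\
\tr(P\,d\xi)\,\overline{\tr(Q\,d\xi)}=g^{-1}\tr(PQ^*R)\,dx.
\end{gathered}
\end{equation}

\begin{lemma}\label{Lem:Apriori}
For $x\in[y,1]$ we have $\E\tr K(x)\le2N$. Moreover
$$\E\tr T(y)\le C,\qquad\E[\tr K(1)\tr T(1)]\le CN,$$
where $C$ does not depend on $N$ and is locally bounded in $\kappa\in[0,\infty)$.
\end{lemma}

\begin{proof}
The drift of $\tr K$ is at most $-g^{-1}\tr K\tr T\le0$, and $\tr K(y)\le 2N$. The drift of $\tr T$ is at most $\kappa-g^{-1}(\tr T)^2$. Jensen's inequality and comparison of ODEs give $\E\tr T(y)\le g/y+\sqrt{g\kappa}$. Finally, $d\langle\tr K,\tr T\rangle=2g^{-1}\tr(KTR)\,dx$ and $TR\le1/4$. So the drift of $\tr K\tr T$ is at most $(\kappa+\frac1{2g})\tr K$. Integrate this bound from $y$ to $1$.
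\end{proof}

\subsection{Construction of the measures}

\begin{lemma}\label{Lem:Measure}
There is a positive measure $\mu_{N,y}$ on $[0,\infty)$ satisfying \eqref{Eq:mu}, and $\mu_{N,y}+\mu_{N,1-y}$ has mass $1$. In particular, at $z=i\kappa/2$,
\begin{equation}\label{Eq:Laplace}
\int e^{-\kappa t}\mu_{N,y}(dt)=\frac1{2N}\E\tr K(1).
\end{equation}
\end{lemma}

\begin{proof}
A real shift of the energy can be removed by passing to a rotating frame, as in \cite[Section 2.2]{DL} for one channel. If $\psi$ solves \eqref{Eq:Dirac} at energy $z+E$, then $e^{\mp iEx/2N}\psi_\pm$ solves it at energy $z$ with noise $e^{-iEx/N}dW$. This noise has the law of $dW$. So $\Xi(\cdot+E)$ has the law of $\Xi(\cdot)$, up to deterministic unitary factors, and the left side of \eqref{Eq:mu} is invariant under a common real shift of $z$ and $z'$.

Bochner's theorem now gives \eqref{Eq:mu} for real $z,z'$, with a finite positive measure on $\mathbb R$. The left side is analytic in $z$, anti-analytic in $z'$ and continuous up to the real axis. By Lemma \ref{Lem:Apriori} and Cauchy--Schwarz, it is bounded by $1$. By the Paley--Wiener theorem the measure is carried by $[0,\infty)$, and \eqref{Eq:mu} extends to the closed upper half-plane.

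The change $\psi_\pm(x)\to\psi_\mp(1-x)$ preserves the law of \eqref{Eq:Dirac}, so $\mu_{N,1-y}$ describes the left end. Take $z=0$, and let $\tilde r$ be the reflection matrix of $[y,1]$, so that $\psi_-(y+)=\tilde r\psi_+(y+)$ and $\|\tilde r\|<1$. The wave $\chi:=(\psi_+(y-),\psi_-(y+))$ arriving at the source satisfies
$$\chi=\begin{pmatrix}0&r(y)\\ \tilde r&0\end{pmatrix}(\chi+s).$$
Conservation of the current gives $|\psi_+(1)|^2+|\psi_-(0)|^2=|\chi+s|^2-|\chi|^2$. Summed over $s$ in an orthonormal basis, this equals $2N+4\Re\sum_{k\ge1}\tr(r(y)\tilde r)^k$. Multiplying $dW$ on $[0,y]$ by a constant phase multiplies $r(y)$ by that phase and does not affect $\tilde r$. Averaging over the phase shows that the expectation is $2N$.
\end{proof}

Apply the same construction to the $N\times2N$ matrix $\begin{pmatrix}\Phi(1)&r(1)\end{pmatrix}$, without the factor $1/2N$. It yields a measure $\nu_N$ on $[0,\infty)$ with Laplace transform $\E\tr(\Phi\Phi^*+R)(1)$. This is the mean response at the right end to unit pulses sent into all incoming modes, and we set
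\begin{equation}\label{Eq:JN}
J_N(t):=\nu_N((t,\infty)).
\end{equation}
By \eqref{Eq:TK}, $T$ solves the same linear equation as $K$, with the additional source $\frac\kappa{2N}(1+R)$. Displaying the dependence of $K$ on $y$, variation of constants gives
$$T(1)=\Phi(1)\Phi(1)^*+\frac\kappa{2N}\int_0^1K^{(y)}(1)\,dy.$$
For $\kappa=0$ this shows that $\nu_N$ has mass $N$. For $\kappa>0$, the expected trace of $T(1)-\Phi(1)\Phi(1)^*$ is then $\kappa\int e^{-\kappa t}J_N(t)dt$. By \eqref{Eq:Laplace}, we conclude that
\begin{equation}\label{Eq:Jmu}
J_N(t)\,dt=\int_0^1\mu_{N,y}(dt)\,dy.
\end{equation}

\section{The dual diffusion}\label{Sec:Dual}

We first construct the process \eqref{Eq:Dual}. Then we show that it is dual to $(T,K)$ up to an error of order $1/N$, and we deduce Theorem \ref{Th:Dual}. The parameters $g$ and $y$ are fixed throughout this section.

\subsection{Construction}

The coefficients and jump rates are smooth in $D$. So the process is uniquely defined up to the time $\zeta$ at which it has left every compact subset of $D$. Its generator acts on triples $f=(f_0,f_1,f_2)$, indexed by the label, and equals $g^{-1}\cL$, where
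\begin{equation}\label{Eq:L}
\begin{split}
(\cL f)_0&:=\cG f_0,\qquad\cG:=a(1+a)\partial_a^2+b(1-b)\partial_b^2+c\,(\partial_a-\partial_b),\\
(\cL f)_1&:=\cG f_1+(1+2a)\partial_af_1+2b(1-b)X^{-2}(f_2-f_1),\\
(\cL f)_2&:=\cG f_2+(1-2b)\partial_bf_2+2a(1+a)X^{-2}(f_1-f_2).
\end{split}
\end{equation}
The term $c$ cancels in the equation for $X$:
\begin{equation}\label{Eq:X}
\begin{gathered}
X\text{ has drift }g^{-1}\big((1+2a)\un_{\sigma=1}+(1-2b)\un_{\sigma=2}\big),\\
d\langle X\rangle=2g^{-1}X(1+a-b)\,du.
\end{gathered}
\end{equation}
In particular, the drift of $\log X$ is $1/g$ when $\sigma=1$, and $-1/g$ when $\sigma=2$.

\begin{lemma}\label{Lem:Dual}
Almost surely $\zeta>1-y$, and on $\{\zeta\le1\}$ we have $X_u\to0$ as $u\uparrow\zeta$. Moreover $\bE_{a,b}[1+2X_u]\le e^{2/g}(1+2X_0)$ for $u\le1$.
\end{lemma}

\begin{proof}
By \eqref{Eq:X}, $e^{-2u/g}(1+2X_u)$ is a positive local supermartingale on $[0,\zeta)$. So $X$ has a finite limit at $\zeta$ on $\{\zeta\le 1\}$, and the moment bound follows once this limit is shown to be $0$.

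We use McKean's argument. A continuous local martingale on $[0,\zeta)$ converges to a finite limit on the event where it is bounded above. Hence an It\^o process is bounded below on the event where it is bounded above and its drift is bounded below. By \eqref{Eq:c}, the drifts of $\log a$, $\log b$ and $\log(1-b)$ are at least $g^{-1}$ times
$$-\frac2X-1,\qquad-\frac{2(1+a)}X-1,\qquad-3,$$
respectively. On $\{\zeta\le1,\,X_{\zeta-}>0\}$ these three logarithms would thus stay bounded, which contradicts the definition of $\zeta$. The same argument applied to $\log X$ shows that $X$ cannot tend to $0$ at or before time $1-y$.
\end{proof}

\subsection{The duality identity}

By \eqref{Eq:TK} and \eqref{Eq:Rules}, the generator of $(T,K)$ has the form $g^{-1}\cA+\frac\kappa N\cB$. Here $\cA$ is a second order operator, independent of $g$ and $\kappa$, and $\cB$ is the vector field $\dot T=R$, $\dot K=-K/2$. For $(a,b)\in D$, define
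$$U_0:=F:=\frac{\det(1-bT)}{\det(1+aT)},\quad U_1:=F\tr\big(K(1+aT)^{-1}\big),\quad U_2:=F\tr\big(K(1-bT)^{-1}\big).$$
In the next statement $\cA$ acts on $(T,K)$, while $\cL$ acts on $(a,b)$ and the label. The case $i=0$ is the identity of \cite{BF}.

\begin{proposition}\label{Prop:Duality}
For every $N$ and $i\in\{0,1,2\}$, we have $\cA U_i=(\cL U)_i$.
\end{proposition}

\begin{proof}
For $\alpha>-1$ put $G_\alpha:=(1+\alpha T)^{-1}$ and
$$\ell_\alpha:=\log\det(1+\alpha T),\quad m_\alpha:=\tr(TG_\alpha),\quad k_\alpha:=\tr(KG_\alpha),\quad w_\alpha:=\alpha(1+\alpha).$$
Primes denote derivatives in $\alpha$; note that $\ell'_\alpha=m_\alpha$. Let $\Gamma(f,h):=\cA(fh)-f\cA h-h\cA f$.

\smallskip
\emph{Step 1: Drifts.} To compute $\cA$ we take $g=1$ and $\kappa=0$. Then $Y:=\alpha T+\eta K$ solves the same linear equation as $T$ and $K$. Let $G:=(1+Y)^{-1}$, for $\eta$ near $0$. The martingale part of $d\log\det(1+Y)$ is $-2\Re\tr(YG\,d\xi)$. By \eqref{Eq:Rules}, its drift is
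$$\tr Y\tr(GR)-N\tr(YG)-\tr(Y^2G)\tr(GR)=\tr(YG)\big(\tr(GR)-N\big).$$
At $\eta=0$, the two factors on the right equal $\alpha m_\alpha$ and $-(1+\alpha)m_\alpha$. Their $\eta$-derivatives equal $k_\alpha+\alpha k'_\alpha$ and $-k_\alpha-(1+\alpha)k'_\alpha$. Therefore
\begin{equation}\label{Eq:Drifts}
\cA\ell_\alpha=-w_\alpha m_\alpha^2,\qquad\cA k_\alpha=-w'_\alpha m_\alpha k_\alpha-2w_\alpha m_\alpha k'_\alpha.
\end{equation}
The martingale parts of $d\ell_\alpha$ and $dk_\alpha$ are $-2\Re\tr(\alpha TG_\alpha d\xi)$ and $-2\Re\tr(G_\alpha KG_\alpha d\xi)$.

\smallskip
\emph{Step 2: Brackets.} By \eqref{Eq:Rules},
$$\Gamma(\ell_\alpha,\ell_\gamma)=2\alpha\gamma\tr(T^2RG_\alpha G_\gamma),\qquad\Gamma(k_\alpha,\ell_\gamma)=2\gamma\tr(KTRG_\alpha^2G_\gamma).$$
For $\alpha\ne\gamma$ let $q_{\alpha\gamma}:=\gamma(1+\alpha)/(\alpha-\gamma)$. Since $G_\gamma-G_\alpha=(\alpha-\gamma)TG_\alpha G_\gamma$, we have
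$$\alpha\gamma\,TRG_\alpha G_\gamma=-1+G_\gamma+q_{\alpha\gamma}(G_\gamma-G_\alpha).$$
We use this identity and its $\alpha$-derivative, noting that $\partial_\alpha(\alpha G_\alpha)=G_\alpha^2$. Letting also $\gamma\to\alpha$, we get
\begin{equation}\label{Eq:Brackets}
\begin{split}
\Gamma(\ell_\alpha,\ell_\gamma)&=2\big(-\tr T+m_\gamma+q_{\alpha\gamma}(m_\gamma-m_\alpha)\big),\\
\Gamma(\ell_\alpha,\ell_\alpha)&=2\big(-\tr T+m_\alpha-w_\alpha m'_\alpha\big),\\
\Gamma(k_\alpha,\ell_\gamma)&=-2q_{\alpha\gamma}k'_\alpha-2w_\gamma(k_\gamma-k_\alpha)/(\alpha-\gamma)^2,\\
\Gamma(k_\alpha,\ell_\alpha)&=-2\alpha k'_\alpha-w_\alpha k''_\alpha.
\end{split}
\end{equation}

\smallskip
\emph{Step 3: Conclusion.} Take $\alpha=a$ and $\gamma=-b$. Then $F=e^{\ell_\gamma-\ell_\alpha}$, $X=\alpha-\gamma$, and
$$c=-1-2q_{\alpha\gamma}=1+2q_{\gamma\alpha},\qquad\cG=w_\alpha\partial_\alpha^2-w_\gamma\partial_\gamma^2+c\,(\partial_\alpha+\partial_\gamma).$$
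We have $\cA F/F=\cA(\ell_\gamma-\ell_\alpha)+\frac12\Gamma(\ell_\gamma-\ell_\alpha,\ell_\gamma-\ell_\alpha)$. The terms $\tr T$ cancel, and we find
$$\cA F/F=w_\alpha(m_\alpha^2-m'_\alpha)-w_\gamma(m_\gamma^2+m'_\gamma)+c\,(m_\gamma-m_\alpha)=\cG F/F.$$
Next, $\cA(Fk)=k\cA F+F\cA k+F\,\Gamma(k,\ell_\gamma-\ell_\alpha)$. So \eqref{Eq:Drifts} and \eqref{Eq:Brackets} give
\begin{align*}
\frac{\cA U_1}F&=k_\alpha\frac{\cG F}F+w_\alpha(k''_\alpha-2m_\alpha k'_\alpha)+ck'_\alpha+w'_\alpha(k'_\alpha-m_\alpha k_\alpha)-\frac{2w_\gamma}{X^2}(k_\gamma-k_\alpha),\\
\frac{\cA U_2}F&=k_\gamma\frac{\cG F}F-w_\gamma(k''_\gamma+2m_\gamma k'_\gamma)+ck'_\gamma-w'_\gamma(k'_\gamma+m_\gamma k_\gamma)+\frac{2w_\alpha}{X^2}(k_\alpha-k_\gamma).
\end{align*}
In each line, the first three terms add up to $\cG U_i/F$. The fourth term is $(1+2a)\partial_aU_1/F$ in the first line and $(1-2b)\partial_bU_2/F$ in the second. The last term is the jump term of \eqref{Eq:L}, divided by $F$.
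\end{proof}

The imaginary part of the energy acts, up to a small error, as a killing at rate $\kappa X$. The next lemma controls this error, together with those that arise at the source and at the origin.

\begin{lemma}\label{Lem:Errors}
Let $0\le T\le1$, $K\ge0$ and $i\in\{1,2\}$. Then $0\le F\le1$, $0\le U_i\le\tr K$, and:
\begin{enumerate}
\item $|\cB F+NXF|\le1+a$ and $|\cB U_i+NXU_i|\le3(1+a)\tr K$;
\item if $K=2-T$, then $|U_i-2NF|\le(1+2a)\tr T$;
\item $1-F\le X\tr T$ and $\tr K-U_1\le X(1+\tr T)\tr K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in a basis where $T$ is diagonal, with entries $T_j$. Let $p_j:=XT_j/(1+aT_j)\in[0,1]$, $\Sigma:=\sum_jp_j$ and $F_j:=\prod_{l\ne j}(1-p_l)$. Then
$$F=\prod_j(1-p_j),\qquad U_1=\sum_j\frac{K_{jj}F}{1+aT_j},\qquad U_2=\sum_j\frac{K_{jj}F_j}{1+aT_j}.$$
Since $F\le F_j\le\min(1,e^{1-\Sigma})$, we get the first bounds, as well as $\Sigma F\le1$ and $\Sigma U_i\le\tr K$.

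(1) We have $\cB\ell_\alpha=\alpha\tr(G_\alpha R)=N\alpha-w_\alpha m_\alpha$. Hence $\cB F=(V-NX)F$, where
$$0\le V:=\sum_j\Big(\frac{a(1+a)T_j}{1+aT_j}+\frac{b(1-b)T_j}{1-bT_j}\Big)\le(1+a)\Sigma.$$
Moreover $\cB k_\alpha=-k_\alpha/2-\alpha\tr(KG_\alpha^2R)$ and $0\le G_\alpha R\le1$. Thus $|\cB k_\alpha|\le2(1+a)k_\alpha$ for $\alpha\in\{a,-b\}$, and (1) follows.

(2) For $K=2-T$,
$$2NF-U_1=(1+2a)\sum_j\frac{T_jF}{1+aT_j},\qquad2NF-U_2=(1-2b)\sum_j\frac{T_jF_j}{1+aT_j}.$$

(3) Use $1-F\le\Sigma\le X\tr T$ and $U_1\ge F\tr K/(1+a)$.
\end{proof}

\subsection{The thick-wire limit}

\begin{proof}[Proof of Theorem \ref{Th:Dual}]
Fix $\kappa\ge0$ and take $z=i\kappa/2$. Set
$$f_0(x,a,b):=\E F(x)\ \ (x\le y),\qquad f_i(x,a,b):=\frac1{2N}\E U_i(x)\ \ (x\ge y,\ i=1,2).$$
These functions take values in $[0,1]$. Since $T$ is bounded and $K$ has all moments, they are $C^1$ in $x$ and smooth in $(a,b)\in D$, and we may differentiate under the expectation. Proposition \ref{Prop:Duality}, Lemma \ref{Lem:Errors}(1) and Lemma \ref{Lem:Apriori} give
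$$\big|\partial_xf_i-g^{-1}(\cL f)_i+\kappa Xf_i\big|\le3\kappa(1+a)/N,\qquad i=0,1,2.$$
At $x=y$, Lemma \ref{Lem:Errors}(2) gives $|f_i-f_0|\le C(1+a)/N$.

Apply It\^o's formula to the bounded process $e^{-\kappa A_u}f_{\sigma_u}(1-u,a_u,b_u)$, first on $[0,1-y)$ and then on $[1-y,1]$. We localize in compact subsets of $D$ and remove the localization by dominated convergence. Here $f_0$ extends continuously by $1$ at the origin, by Lemma \ref{Lem:Errors}(3), so the process is constant after absorption. Using $T(0)=1$ and the moment bound of Lemma \ref{Lem:Dual}, we obtain
$$f_1(1,a,b)=\bE_{a,b}\Big[e^{-\kappa A_1}\Big(\frac{1-b_1}{1+a_1}\Big)^N\Big]+O(1/N).$$
As $N\to\infty$, the right side tends to $\varphi_{a,b}(\kappa):=\bE_{a,b}[e^{-\kappa A_1};X_1=0]$.

Let $\varphi_N$ be the Laplace transform of $\mu_{N,y}$. By \eqref{Eq:Laplace}, Lemma \ref{Lem:Errors}(3) and Lemma \ref{Lem:Apriori},
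$$|\varphi_N(\kappa)-f_1(1,a,b)|\le C(a+b),$$
uniformly in $N$ and locally uniformly in $\kappa\ge0$. Since $a+b$ is arbitrarily small, $\varphi_N(\kappa)$ is a Cauchy sequence. Its limit $\varphi$ satisfies $|\varphi-\varphi_{a,b}|\le C(a+b)$, so it is continuous on $[0,\infty)$. The continuity theorem for Laplace transforms yields both convergences.
\end{proof}

\section{Tail of the escape time}\label{Sec:Tail}

In this section we prove Theorems \ref{Th:Main} and \ref{Th:Current}. We fix $g_0>0$ and $\delta\in(0,1/4]$, and we assume that $g\ge g_0$ and $y\in[\delta,1-\delta]$. Constants $C,C_1,\dots$ depend only on $g_0$ and $\delta$. We write
$$\eps:=g^{-1/2},\qquad p:=\sqrt{I(t)},\qquad\lambda:=p/\eps=\sqrt{gI(t)}.$$
The proofs rely on the following two statements.

\begin{lemma}\label{Lem:I}
The function $I$ is a continuous increasing bijection of $[0,\infty)$, and for $t'\ge t$,
\begin{equation}\label{Eq:Growth}
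\sqrt{I(t')}-\sqrt{I(t)}\ge2\big(\arsinh\sqrt{t'}-\arsinh\sqrt t\big).
\end{equation}
Moreover $I(t)\sim\pi^2t$ as $t\to0$, and $\sqrt{I(t)}=\log(t\log t)+O(1)$ as $t\to\infty$.
\end{lemma}

\begin{proposition}\label{Prop:Tail}
For all $t\ge0$ and all $(a,b)\in D$ with $a+b\le\eps^2$,
$$e^{-(\lambda+C)^2}\le\bP_{a,b}(A_1\ge t,\ X_1=0)\le e^{-(\lambda-C)_+^2}.$$
\end{proposition}

We deduce the theorems first.

\begin{proof}[Proof of Theorem \ref{Th:Main}]
The convergence is part of Theorem \ref{Th:Dual}. By the Portmanteau theorem, the upper bound of Proposition \ref{Prop:Tail} holds for $\mu_y((t,\infty))$ and the lower bound holds for $\mu_y([t,\infty))$. Since $I$ is continuous, the lower bound also holds for $\mu_y((t,\infty))$. The same is true of $\mu_{1-y}$. As $\cS_y\le1$ and $\min(1,2e^{-s^2})\le e^{-(s-1)_+^2}$ for $s\ge0$, we obtain \eqref{Eq:Main}. This implies \eqref{Eq:LDP} and, by Lemma \ref{Lem:I}, also \eqref{Eq:LN}.
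\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Current}]
By \eqref{Eq:Jmu} and Theorem \ref{Th:Dual}, the convex functions $t\mapsto\int_t^\infty J_N$ converge on $(0,\infty)$ to $\bar\cS(t):=\frac12\int_0^1\cS_y(t)\,dy$. Hence $\bar\cS$ is convex, and $J_N$ converges to $J:=-\bar\cS'$ (right derivative) at its continuity points.

The upper bound of Proposition \ref{Prop:Tail} is proved below uniformly in $y\in(0,1)$. Using the lower bound for $y\in[1/4,3/4]$, we see that $\bar\cS$ satisfies \eqref{Eq:Main}. For $0<t_-<t<t_+$, convexity gives
$$\frac{\bar\cS(t)-\bar\cS(t_+)}{t_+-t}\le J(t)\le\frac{\bar\cS(t_-)}{t-t_-}.$$
Letting $g\to\infty$ and then $t_-\uparrow t$ gives \eqref{Eq:LDP} for $J$. For \eqref{Eq:LN}, take $t_-=t/2$ and $t_+=Lt$. By \eqref{Eq:Main} and \eqref{Eq:Growth}, we can choose $L=L(g)$ so that $\bar\cS(Lt)\le\bar\cS(t)/2$ for all large $t$. We conclude with Lemma \ref{Lem:I}.
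\end{proof}

It remains to prove Lemma \ref{Lem:I} and the two halves of Proposition \ref{Prop:Tail}.

\subsection{The action}

For $f\in C([0,1])$ and $s\ge0$, set
$$\Lambda(f):=\arsinh\|\sinh f\|_2,\qquad j(s):=\max\{\Lambda(h):h\in H^1_0,\ \|h'\|_2\le s\}.$$
The maximum exists by compactness. By symmetric rearrangement, it is attained by some $h\ge0$ that is non-decreasing on $[0,1/2]$.

\begin{lemma}\label{Lem:j}
The functional $\Lambda$ is non-decreasing in $|f|$ and $1$-Lipschitz for $\|\cdot\|_\infty$. For $s,s'\ge0$,
\begin{equation}\label{Eq:j}
s'/\pi\le j(s+s')-j(s)\le s'/2.
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity is clear. For $f\ge0$, the derivative of $\|\sinh(f+s)\|_2$ in $s$ is at most
$$\|\cosh(f+s)\|_2=\big(1+\|\sinh(f+s)\|_2^2\big)^{1/2}.$$
So $\Lambda(f+s)\le\Lambda(f)+s$, which gives the Lipschitz bound. The upper bound in \eqref{Eq:j} follows by rescaling a maximizer, since $\|h\|_\infty\le\|h'\|_2/2$ on $H^1_0$.

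Next, $\cosh2\Lambda(f)=\int\cosh2f$. For $\theta\ge1$, $\cosh\theta s$ is a convex function of $\cosh s$. So Jensen's inequality gives $\Lambda(\theta f)\ge\theta\Lambda(f)$, and $j(s)/s$ is non-decreasing. Its limit at $0$ is $1/\pi$, the sharp constant in Wirtinger's inequality. For $s>0$ we get $j(s+s')\ge j(s)+s'j(s)/s\ge j(s)+s'/\pi$, and the case $s=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:I}]
By Lemma \ref{Lem:j}, $j$ is an increasing homeomorphism of $[0,\infty)$, and \eqref{Eq:I} reads
\begin{equation}\label{Eq:jI}
j\big(\sqrt{I(t)}\big)=\arsinh\sqrt t.
\end{equation}
This gives all the claims but the last. For the last one, it suffices to show that $\sinh^2j(s)$ is comparable to $e^s/s$ for large $s$. The function $h(u)=s\min(u,1-u)$ gives the lower bound $\frac{\sinh s}{2s}-\frac12$.

Conversely, let $h\ge0$ with $\|h'\|_2\le s$ attain its maximum $m$ at $u_*$. If $m\le s/4$, then $\int e^{2h}\le e^{s/2}$. Otherwise put $d:=s-2m\ge0$. Let $h_*$ be the piecewise linear function that agrees with $h$ at $0$, $u_*$ and $1$. By orthogonality, $\|(h-h_*)'\|_2^2\le s^2-4m^2\le2sd$. Hence
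$$h(u)\le m-m|u-u_*|+\sqrt{2sd|u-u_*|}.$$
This is at most $m-m|u-u_*|/2$ when $|u-u_*|\ge8sd/m^2$. Therefore
\[\int_0^1e^{2h}\le e^{2m}\Big(\frac{16sd}{m^2}+\frac2m\Big)\le\frac{e^s}s\,e^{-d}(256d+8)\le C\,\frac{e^s}s.\qedhere\]
\end{proof}

\subsection{The upper bound}

Here $y\in(0,1)$ is arbitrary. Let $Y:=X+\eps^2$ and $\phi:=\arsinh\sqrt Y$, and let $M$ be the martingale part of $\phi$. By \eqref{Eq:X}, we have $d\langle Y\rangle\le2g^{-1}Y(1+Y)\,du$, and the drift of $Y$ is at most $g^{-1}(1+2Y)$ in absolute value. It\^o's formula gives
$$d\langle M\rangle\le\frac{du}{2g},\qquad|\text{drift of }\phi|\le\frac{3(1+2Y)}{4g\sqrt{Y(1+Y)}}\le\frac3{4g}\Big(\frac1\eps+2\Big)\le C\eps.$$
Write $\bar f(u):=f(u)-uf(1)$. On $\{X_1=0\}$, both $\phi_0$ and $\phi_1$ are at most $2\eps$. Hence $\|\phi-\bar M\|_\infty\le C\eps$ on this event.

Consider the seminorm
$$\|f\|_*:=\inf_{h\in H^1_0}\big(\|h'\|_2+\pi\|f-h\|_\infty\big).$$
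For every $h\in H^1_0$, Lemma \ref{Lem:j} gives
$$\Lambda(f)\le j(\|h'\|_2)+\|f-h\|_\infty\le j\big(\|h'\|_2+\pi\|f-h\|_\infty\big).$$
Thus $\Lambda(f)\le j(\|f\|_*)$. If $A_1\ge t$, then $\Lambda(\phi)\ge j(p)$ by \eqref{Eq:jI}, and so $\|\phi\|_*\ge p$. We have shown that
\begin{equation}\label{Eq:Inclusion}
\{A_1\ge t,\ X_1=0\}\subset\{\|\bar M\|_*\ge p-C\eps\}.
\end{equation}

We now use a classical convex comparison with Brownian motion (cf.\ \cite{Ha}). Let $B'$ be an independent Brownian motion and $M':=\int(\frac1{2g}-\frac{d\langle M\rangle}{du})^{1/2}dB'$. Both $\sqrt{2g}(M\pm M')$ are standard Brownian motions, and $\sqrt{2g}M$ is their average. The functional $\Psi(f):=\|\bar f\|_*$ is convex. So for $\theta\ge0$ and a standard Brownian motion $B$,
$$\bE\,e^{\theta\Psi(\sqrt{2g}M)}\le\bE\,e^{\theta\Psi(B)}\le e^{\theta\,\bE\Psi(B)+\theta^2/2}.$$
The second inequality is Gaussian concentration \cite{Le}. It holds for any continuous $\Psi$ such that $|\Psi(f+h)-\Psi(f)|\le\|h'\|_2$ for all Cameron--Martin paths $h$, and here $\|\bar h\|_*\le\|\bar h'\|_2\le\|h'\|_2$. Moreover $\bE\Psi(B)\le\pi\bE\|\bar B\|_\infty<\infty$. Markov's inequality, optimized in $\theta$, bounds the probability of the right side of \eqref{Eq:Inclusion} by $e^{-(\lambda-C)_+^2}$. \qed

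\subsection{The lower bound}

By monotonicity in $t$ we may assume that $\tau:=1/\lambda\le\delta$. The strategy is to steer $a$ along the instanton until time $1-\tau$, and then to push the process into the origin.

Write $a=\sinh^2\vartheta$ and $b=\sin^2\omega$, with $\vartheta\ge0$ and $\omega\in[0,\pi/2)$. Before absorption,
$$d\vartheta=(2g)^{-1/2}dB_1+g^{-1}D_1\,du,\qquad d\omega=(2g)^{-1/2}dB_2+g^{-1}D_2\,du,$$
where
$$D_1=\big(\tfrac12+\un_{\sigma=1}\big)\coth2\vartheta-\frac{\sinh2\vartheta}{2X},\qquad D_2=\big(\tfrac12+\un_{\sigma=2}\big)\cot2\omega-\frac{\sin2\omega}{2X}.$$
Since $\sinh2\vartheta=2\sqrt{a(1+a)}$ and $\coth s\le1+1/s$, we have
\begin{equation}\label{Eq:D1}
-X^{-1/2}-1\le D_1\le2(1+1/\vartheta).
\end{equation}
Let $\rho:=(\vartheta^2+\omega^2)^{1/2}$. Its drift is $(\vartheta D_1+\omega D_2+\frac14)/(g\rho)$. We have $2\omega\cot2\omega\le1$, $\vartheta\sinh2\vartheta\ge2a$ and $\omega\sin2\omega\ge2b\cos\omega$. So, when $\sigma=0$,
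\begin{equation}\label{Eq:rho}
\vartheta D_1+\omega D_2+\tfrac14\le\tfrac34+\tfrac\vartheta2-\cos\omega\le\tfrac\vartheta2+\omega\le2\rho.
\end{equation}

\smallskip
\emph{Step 1: The change of measure.} Let $L,L'$ be constants, to be fixed in Steps 3 and 4. Let $h\ge0$ be a maximizer for $j(p+\pi L\eps)$ that is non-decreasing on $[0,1/2]$. Extend it by $0$ beyond $1$, and set
$$h_\tau(u):=(1-\tau)^{-1/2}h\Big(\frac u{1-\tau}\Big),\qquad\tilde h(u):=h_\tau(u)+L\eps\min(u/\delta,1).$$
Since $\sinh\theta s\ge\theta\sinh s$ for $\theta\ge1$ and $s\geq 0$, Lemma \ref{Lem:j} gives
\begin{equation}\label{Eq:htau}
\Lambda(h_\tau)\ge\Lambda(h)\ge j(p)+L\eps.
\end{equation}
The function $\tilde h$ is non-decreasing on $[0,\delta]$. As $\|h'_\tau\|_2=\|h'\|_2/(1-\tau)$ and $p\tau=\eps$, we have $\|\tilde h'\|_2\le p+C(1+L)\eps$. Define the control
$$v_u:=(\tilde h'(u),0)\quad\text{for }u<1-\tau,\qquad v_u:=-L'p\,\frac{(\vartheta_u,\omega_u)}{\rho_u}\un_{u<\zeta}\quad\text{for }u\ge1-\tau.$$
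Then, with a constant $C_{L,L'}$ that also depends on $L$ and $L'$,
$$g\int_0^1|v|^2du\le g\|\tilde h'\|_2^2+L'^2\lambda\le(\lambda+C_{L,L'})^2=:H.$$
Let $\bQ$ have density $\exp(\sqrt{2g}\int v\cdot dB-g\int|v|^2du)$ with respect to $\bP_{a,b}$, where $B=(B_1,B_2)$. Under $\bQ$, the process $\tilde B:=B-\sqrt{2g}\int v\,du$ is a Brownian motion, and $(\vartheta,\omega)$ has the additional drift $v$. The logarithm of the density equals $\sqrt{2g}\int v\cdot d\tilde B+g\int|v|^2du$. By Chebyshev's inequality, it is at most $H+4\sqrt H$ with $\bQ$-probability at least $7/8$. Hence, for any event $\mathcal E$,
\begin{equation}\label{Eq:Girsanov}
\bQ(\mathcal E)\ge\tfrac12\quad\Longrightarrow\quad\bP_{a,b}(\mathcal E)\ge\tfrac38e^{-H-4\sqrt H}\ge e^{-(\sqrt H+2)^2}.
\end{equation}

\smallskip
\emph{Step 2: Leaving the origin.} We claim that, uniformly in $L$ and $L'$,
\begin{equation}\label{Eq:Origin}
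\bE_\bQ\int_0^\delta X_u^{-1/2}du\le C/\eps.
\end{equation}
On $[0,\delta]$ we have $\sigma\ne0$, and the control adds a non-negative drift to $X$. By \eqref{Eq:X}, under $\bQ$,
$$\text{drift of }\sqrt X\ge\frac1g\Big(\frac{1+a-b}{4\sqrt X}-\frac{\sqrt X}2\Big),\qquad d\langle\sqrt X\rangle=\frac{1+a-b}{2g}\,du.$$
Let $\eps_0:=\min(\eps,1/4)$, which is comparable to $\eps$. Let $\chi$ be smooth and non-decreasing, with $\chi(s)=s$ on $[0,1]$ and $\chi$ constant on $[2,\infty)$. When $\sqrt X\le2\eps_0$, we have $1+a-b\in[3/4,5/4]$. So the bounded process $\chi(\sqrt X/\eps_0)$ has drift at least
$$\frac3{16g\eps_0}X^{-1/2}\un_{\sqrt X\le\eps_0}-C.$$
Taking expectations bounds the contribution of $\{\sqrt X\le\eps_0\}$ to \eqref{Eq:Origin} by $Cg\eps_0\le C/\eps$. The remaining contribution is at most $1/\eps_0$, and the claim follows.

Before time $1-\tau$, the drift of $b$ is at most $2/g$, so $\bE_\bQ b_{1-\tau}\le3\eps^2$. Let $\tilde B_3$ be the integral of $\un_{1-\tau\le u<\zeta}\,(\vartheta,\omega)/\rho$ against $d\tilde B$. By Markov's and Doob's inequalities there is $C_1$, independent of $L$ and $L'$, such that the event
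$$\mathcal E:=\Big\{g^{-1}\!\int_0^\delta X^{-1/2}du\le C_1\eps,\quad b_{1-\tau}\le C_1\eps^2,\quad\|\tilde B_1\|_\infty+\|\tilde B_3\|_\infty\le C_1\Big\}$$
satisfies $\bQ(\mathcal E)\ge1/2$. From now on we work on $\mathcal E$.

\smallskip
\emph{Step 3: Following the instanton.} Let $u_1$ be the minimum of $1-\tau$ and of the first time $u\ge\delta$ at which $\vartheta_u\le\eps$. The process is not absorbed by time $u_1$, and $X^{-1/2}\le1/\eps$ on $[\delta,u_1)$. By \eqref{Eq:D1},
$$\vartheta_u\ge\tilde h(u)-C_2\eps,\qquad u\le u_1,$$
with $C_2$ independent of $L$ and $L'$. Fix $L:=C_2+2$. Since $\tilde h\ge L\eps$ on $[\delta,1]$, we get $\vartheta_{u_1}\ge2\eps$, which forces $u_1=1-\tau$. As $h_\tau$ vanishes after that time, we have $h_\tau\le\vartheta+L\eps$ on $[0,1]$. By \eqref{Eq:htau} and Lemma \ref{Lem:j}, $\Lambda(\vartheta)\ge j(p)$. Therefore
$$A_1\ge\int_0^1\sinh^2\vartheta_u\,du\ge t.$$

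\smallskip
\emph{Step 4: Absorption.} We have $\vartheta_0\le\eps$. Integrate the equation for $\vartheta$ from the last time before $1-\tau$ at which $\vartheta\le\eps$. The upper bound in \eqref{Eq:D1}, together with $\tilde h\ge0$ and $\tilde h(1-\tau)=L\eps$, gives $\vartheta_{1-\tau}\le C\eps$. Also $\omega\le\frac\pi2\sqrt b$. Hence $\rho_{1-\tau}\le C_3\eps$, with $C_3$ independent of $L'$.

Since $\tau\le\delta\le y$, we have $\sigma=0$ on $[1-\tau,1]$. If the process were not absorbed by time $1$, then \eqref{Eq:rho} and $p\tau=\eps$ would give
$$0<\rho_1\le C_3\eps+C_1\eps+2\eps^2-L'\eps.$$
This is impossible for $L':=C_3+C_1+2g_0^{-1/2}$. Thus $\mathcal E\subset\{A_1\ge t,\ X_1=0\}$, and \eqref{Eq:Girsanov} completes the proof of Proposition \ref{Prop:Tail}. \qed

\end{document}
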